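# Conditional Probabilities Determine What Data Is Worth in Auction Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how well a seller can learn an optimal auction from an arbitrary collection of conditional samples, a question raised by Hu, Huang, Shen, and Wang (EC 2021). We allow any data source that does not depend on the monetary scale. This includes samples from arbitrary quantile sets, order statistics, and overlapping subpopulations with known or unknown shares. Let $\delta_i(\theta)$ be the error with which the data of buyer $i$ reveals one conditional probability, on an event of mass at least $\theta$. For values in $[0,1]$, every matroid, and every choice of such sources, the minimax revenue loss is
$$\sup_{\theta\in\text{matroid polytope}}\ \sum_i\theta_i\,\delta_i(\theta_i),$$
up to logarithmic factors in the loss and in the amount of data. One algorithm attains this bound: Myerson's auction for the most optimistic prior consistent with the estimated conditional probabilities. We evaluate the formula for the main kinds of data. We also treat samples conditioned on arbitrary events, which may depend on monetary values, and give a closed form that is tight up to logarithmic factors for any fixed number of buyers.

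## 1 Introduction

Alice is about to auction a vintage guitar, and Bob, a physician from Boston, is one of her buyers. Myerson [18] tells her what to do if she knows the distribution of each buyer's value. What she has instead is a pile of datasets. One contains the top 40% of past bids by Boston physicians, another contains bids by surgeons, and a third contains bids by physicians under forty. The datasets overlap and differ in size, and she may not know what share of the population each describes.

The literature mostly studies one idealized dataset. Cole and Roughgarden [6] gave the seller i.i.d. samples from each prior. Guo, Huang, and Zhang [12] showed that $\tilde\Theta(n\epsilon^{-2})$ samples per buyer are then needed and sufficient to sell one item to $n$ buyers with loss $\epsilon$. Hu, Huang, Shen, and Wang [14] showed that fewer samples suffice when the seller may sample from quantile intervals of her choice. They regarded this as a special case, and left the aggregation of an arbitrary collection of conditional distributions open. This is Alice's problem: *how should she combine the data that she has, and how much revenue must she give up?*

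### 1.1 Our Contributions

#### Ordinal Sources

We call a data source *ordinal* if relabeling the values monotonically just relabels the data. All three of Alice's datasets are of this kind. We assume nothing else, not even that the records of a source are independent.

We summarize a source by a single function. Suppose that values are low, medium, or high, and that medium and high together have probability at least $\theta$. The *resolution* $\delta(\theta)$ is the accuracy with which the source reveals $\Pr[\text{high}\mid\text{medium or high}]$.

Our main result (Theorem 3.1) is that the minimax loss equals $\sup_\theta\sum_i\theta_i\delta_i(\theta_i)$ up to logarithmic factors, where $\theta$ ranges over the matroid polytope. For one item the constraint is $\sum_i\theta_i\le1$. The bound is tight for each collection of datasets and each matroid separately.

Earlier analyses [5, 12, 14] sandwich an underestimate of the prior between the truth and a nearby distribution, which requires estimating the quantiles themselves. However, scaling all the quantiles of positive values by a common factor does not change their virtual values. We therefore work only with ratios of quantiles, using three ingredients.

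**Pricing Lemma.** Suppose that we have, for each buyer and each hypothetical production cost, a nearly optimal posted price. These prices combine into a nearly optimal auction for any matroid.

**Optimism Lemma.** Estimated ratios confine the prior to a polytope that has a greatest element. The optimal prices of this element are nearly optimal for the true prior.

**Ratio Lemma.** The ratios can be estimated within the resolution of the source, without knowing the masses involved.

#### Evaluating the Resolution

Table 1 lists consequences. For example, overlapping subpopulations with unknown shares are worth as much as $N^*$ i.i.d. samples, where $N^*$ is the least number of records in datasets that cover a given *pair* of groups.

| Data per buyer | Resolution $\delta(\theta)$ | Loss for one item |
|---|---|---|
| $N$ i.i.d. samples | $(N\theta)^{-1/2}$ | $\sqrt{n/N}$ (known [12]) |
| Arbitrary quantile sets and queries | two-point modulus $\delta^\circ$ | $\sup\sum_i\theta_i\delta_i^\circ(\theta_i)$ |
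| $N$ prices of two-bidder auctions | $(\theta\sqrt N)^{-1}$ | $n/\sqrt N$ |
| Subpopulations, known shares | two-point modulus $\delta^\circ$ | $\sup\sum_i\theta_i\delta_i^\circ(\theta_i)$ |
| Subpopulations, unknown shares | $(N^*\theta)^{-1/2}$ | $\sqrt{\sum_i1/N_i^*}$ |

*Table 1: Tight bounds, capped at 1, up to logarithmic factors in the loss and in the sample sizes.*

#### Conditioning on Values

A dataset such as "surgeons who bid above 500 dollars" is not ordinal. For arbitrary events and a fixed number of buyers, Theorem 6.1 gives a simple criterion, again up to logarithmic factors. Loss $\epsilon$ is achievable exactly when any two types with values $u<u'$, where $u$ and $u'-u$ exceed $\epsilon$, are covered together by about $u(u'-u)/\epsilon^2$ records.

For these non-ordinal events our bounds can differ by a factor $n$, and we do not close this gap. Throughout, the datasets are fixed in advance, the loss is additive, and we bound information rather than running time.

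### 1.2 Related Works

The closest work is Hu et al. [14]. They prove multi-buyer upper bounds for collections of intervals designed by the seller, and query lower bounds for one buyer. Their observation that only a top $\theta_i$ portion of each prior matters, with $\sum_i\theta_i=\tilde O(1)$, anticipates the constraint in our formula. Chen, Li, Li, and Lu [4] study exact quantile queries.

For i.i.d. samples, the nearly tight matroid bounds [5, 12] rest on the strong revenue monotonicity of Devanur, Huang, and Psomas [7]. Other work treats particular kinds of imperfect data, such as corrupted samples [13] and censored bids [17]. We know of no earlier characterization for general sources.

Estimation from several biased samples goes back to Vardi [20]. Fotakis, Kalavasis, and Tzamos [10] turn conditional samples into a Markov chain whose stationary law is the unknown distribution. Kleinberg, Saberi, Tan, and Velegkas [16] use such a chain to learn a distribution from overlapping data providers, and identify pairwise co-occurrence as the condition for learnability. We borrow the chain. Their sample bounds grow with the support size, whereas ours do not depend on the number of types.

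Measuring the difficulty of estimation by a testing modulus is classical; see Donoho and Liu [9] and Juditsky and Nemirovski [15]. We also use the intersection of confidence intervals of Goldenshluger and Nemirovski [11]. The view of Myerson's auction as monopoly pricing is due to Bulow and Roberts [3].

## 2 Preliminaries

### 2.1 Model

There are $n$ buyers with independent values in $[0,1]$. The winners must form an independent set of a loopless matroid of rank $k$. Let $\mathcal P$ be the convex hull of the indicator vectors of independent sets. For $\gamma\ge0$, write $\|\gamma\|=\max_{\theta\in\mathcal P}\sum_i\gamma_i\theta_i$. Auctions are dominant strategy incentive compatible and individually rational, and may be randomized.

For a prior, let $q(p)=\Pr[v\ge p]$. Let $h(c)=\sup_{p\ge c}(p-c)q(p)$ be the monopoly profit at cost $c$.

#### Sources

A *source* for a buyer is a set of possible *worlds*. Each world specifies the buyer's prior and the law of the data. The data consists of side information $\sigma$ from a finite set and a list of values $V_1,V_2,\dots\in[0,1]$ of bounded length. Given the worlds, data is independent across buyers and independent of the actual values.

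A learner knows the sources, sees the data, and outputs an auction. Its regret is the optimal revenue minus the expected revenue of its auction. Let $\mathrm{Reg}$ be the infimum over learners of the worst-case regret over worlds. Let $\mathrm{Reg}^{(m)}$ be the same quantity when the learner sees $m$ independent copies of the data. For a collection of datasets, this means $m$ times as many records in each.

A source is *ordinal* if the following holds for every world $w$ and every nondecreasing right-continuous $f:[0,1]\to[0,1]$. There is a world $f(w)$ whose prior is the law of $f(v)$ and whose data is distributed as $(\sigma;f(V_1),f(V_2),\dots)$.

#### Resolution

A world $f(w)$ is *ternary* if $f$ takes values in $\{0,\frac12,1\}$. For such a world write $y=q(\frac12)$, $x=q(1)$, and $R=x/y$.

For $\theta\in(0,1]$, the *resolution* $\delta(\theta)$ is the supremum of all $\Delta\ge0$ for which there are a number $r$ and finitely supported distributions $\pi^0,\pi^1$ on ternary worlds with $y\ge\theta$ such that:

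1. $R\le r$ on the support of $\pi^0$, and $R\ge r+\Delta$ on the support of $\pi^1$; and
2. the two induced laws of the data are within total variation (TV) distance $\frac12$.

The function $\delta$ is nonincreasing and at most $1$. We read $\theta\delta(\theta)$ as $0$ at $\theta=0$.

#### Grid

Given a target $\epsilon>0$, let $L=\log_2(4n/\min\{\epsilon,1\})$. Let $\lambda$ be the largest power of two that is at most $\min\{\epsilon,1\}/(2n)$, and let $\Gamma=\{0,\lambda,2\lambda,\dots,1\}$. Restricting prices to $\Gamma$ lowers $h(c)$ by at most $\lambda$.

### 2.2 Technical Preliminaries

#### Myerson's Optimal Auction

Generate each value from a uniform *quantile* $U\in(0,1]$, so that $v\ge p$ if and only if $U\le q(p)$. Let $\varphi\in[0,1]$ be the positive part of the ironed virtual value, a nonincreasing function of $U$. We use three standard facts [3, 18]:

- (M1) The optimal revenue is the expected maximum of $\sum_{i\in B}\varphi_i$ over independent sets $B$.
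- (M2) $\mathbf E(\varphi-c)^+=h(c)$ for $c\ge0$.
- (M3) $\mathbf E[\varphi\mathbf 1\{v\ge p\}]\ge p\,q(p)$.

#### Basis Exchange

An element $j\notin B$ *replaces* $b$ in a basis $B$ if $B-b+j$ is a basis. For any bases $B$ and $B^*$ there is a bijection $i\mapsto b(i)$ from $B^*\setminus B$ to $B\setminus B^*$ such that $i$ replaces $b(i)$ in $B$ (Brualdi [2]).

#### Information Theory

Let $H^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$. This is at most the $\chi^2$ divergence. For product laws whose coordinates have total $H^2$ equal to $D$, we have $1-e^{-D/2}\le\mathrm{TV}\le\sqrt D$.

Given $M$ candidate laws and $O(\alpha^{-2}\log 2M)$ samples, the minimum distance estimate [8] returns, with probability $0.9$, a candidate whose TV distance from the truth is at most three times the best distance plus $\alpha$.

#### Markov Chains

Let $Q$ be a finite generator that is reversible for $\mu$ and has spectral gap $g>0$. We use two standard bounds [1]:

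- From an initial law at most $M\mu$, the TV distance to $\mu$ at time $t$ is at most $\sqrt Me^{-gt}$.
- In stationarity, the average of a mean-zero $f$ over time $T$ has variance at most $\frac2T\langle f,(-Q)^{-1}f\rangle_\mu$.

Adding a $\mu$-reversible generator to $Q$ can only improve both bounds.

## 3 Ordinal Sources: Key Ingredients and Upper Bound

**Theorem 3.1.** *For any matroid and any ordinal sources with resolutions $\delta_1,\dots,\delta_n$, let*
$$\Phi=\sup_{\theta\in\mathcal P}\sum_{i=1}^n\theta_i\,\delta_i(\theta_i).$$

1. *For any positive $\epsilon\ge\Phi$, we have $\mathrm{Reg}^{(m)}=O(\epsilon L)$ for some $m=O(L)$.*
2. *If $\Phi>0$, then $\mathrm{Reg}\ge\Phi/(128\log_2(4k/\Phi))$. For $k$ identical items, $\mathrm{Reg}\ge\Phi/32$.*

Subsections 3.1 to 3.3 develop the ingredients, and Subsection 3.4 proves Part 1. Section 4 proves Part 2.

### 3.1 Ingredient 1: Pricing Lemma

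A *price table* for buyer $i$ is a nondecreasing map $p_i:\Gamma\to\Gamma$ from costs to prices. The buyer's *score* $s_i$ is the largest $c\in\Gamma$ with $v_i\ge p_i(c)$, or $0$ if there is none.

The *table auction* selects buyers with positive scores greedily by score, breaking ties by index. Let $C_i$ be the least positive score with which $i$ would win, or $\infty$ if there is none. A winner pays $p_i(C_i)$. This price depends only on the other buyers, so the auction is truthful and individually rational.

**Lemma 3.2 (Pricing Lemma).** *Suppose that $\gamma_i,\rho_i\ge0$ satisfy, for all $i$ and all positive $c\in\Gamma$,*
$$h_i(c+\gamma_i)\le(p_i(c)-c+\gamma_i)\,q_i(p_i(c))+\rho_i.\tag{1}$$
*Then the table auction has regret $O(L)\cdot(\|\gamma\|+\sum_i\rho_i)+4\lambda k$.*

*Proof.* Let $\psi_i=(\varphi_i-\gamma_i)^+$, so that $\mathbf E(\psi_i-c)^+=h_i(c+\gamma_i)$ by (M2). For a positive multiple $c$ of $\lambda$, measure the disagreement between $\psi_i$ and $s_i$ by
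$$d_i(c)=\mathbf E\big[(\psi_i-c)^+\mathbf 1\{s_i<c\}+(c-\psi_i)^+\mathbf 1\{s_i\ge c\}\big]=h_i(c+\gamma_i)-\mathbf E\big[(\psi_i-c)\mathbf 1\{s_i\ge c\}\big].$$
For $c\le1$, the event $s_i\ge c$ is the event $v_i\ge p_i(c)$. Combining (1) with (M3) for the first inequality, and with $d_i(c)\ge0$ for the second, gives
$$d_i(c)\le2\gamma_i\Pr[s_i\ge c]+\rho_i,\tag{2}$$
$$\mathbf E[\psi_i\mathbf 1\{s_i\ge c\}]\le(p_i(c)+\gamma_i)\Pr[s_i\ge c]+\rho_i.\tag{3}$$
For $c>1$, including $c=\infty$, both left-hand sides are zero. Both bounds may be applied at a random cost determined by the other buyers.

**Reduction to misallocation.** Give each buyer a parallel dummy element with score and $\psi$ equal to $0$. The greedy algorithm processes the dummies right after the positive scores. It outputs a basis $B$ of maximum score, consisting of the winners and some dummies.

Let $B^*$ be a basis maximizing $\psi(B^*)=\sum_{i\in B^*}\psi_i$. By (M1), and by (3) at $c=C_i$, the regret is at most
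$$\mathbf E[\psi(B^*)-\psi(B)]+2\|\gamma\|+\textstyle\sum_i\rho_i.\tag{4}$$

We will use one observation:

(∗) *If $j$ replaces $b$ in $B$ and $s_j>0$, then $b$ is a winner and $C_b\ge s_j$.*

Indeed, every score with which $b$ wins produces the same basis $B$, and this basis must have maximum score.

**Costs determined by the other buyers.** Fix a scale $r\in\{\lambda,2\lambda,4\lambda,\dots\}$ with $r\le1$. For an element $b$, let $t_r(b)$ be $\psi_b+r$ rounded up to a multiple of $\lambda$. Let $B_{-i}$ be the greedy basis when buyer $i$ is absent.

Call $b\in B_{-i}$ *exposed to $i$* if $i$ replaces $b$ in $B_{-i}$ and no element $j\ne i$ with $s_j\ge t_r(b)$ does. Let $c_{i,r}$ be the minimum of $t_r(b)$ over the exposed elements, or $\infty$ if there are none. Let $b_{i,r}$ attain the minimum. These objects depend only on the other buyers.

We claim that $S_r=\{i:s_i\ge c_{i,r}\}$ is a union of two independent sets. The set $S_r\cap B$ is independent. Suppose that $S_r\setminus B$ contains a circuit, and let $i$ be its element of lowest score. Then $B_{-i}=B$. Every other element of the circuit has score at least $t_r(b_{i,r})$, so it lies in the span of $B-b_{i,r}$. Hence so does $i$. This contradicts the fact that $i$ replaces $b_{i,r}$.

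By the claim and (2),
$$\sum_i\mathbf E\,d_i(c_{i,r})\le4\|\gamma\|+\sum_i\rho_i,\qquad\sum_i\mathbf E\,d_i(C_i)\le2\|\gamma\|+\sum_i\rho_i.\tag{5}$$

**Charging.** Take the exchange bijection $i\mapsto b(i)$, and let $g_i=\psi_i-\psi_{b(i)}$. The gaps below $4\lambda$ sum to at most $4\lambda k$. If $g_i\ge4\lambda$, then $i$ is a buyer and $B_{-i}=B$. Choose the scale $r$ with $g_i/8<r\le g_i/4$. There are three cases.

- *The element $b=b(i)$ is not exposed to $i$.* By (∗), $C_b-\psi_b\ge r$. Each winner arises at most once in this way.
- *It is exposed, and $s_i\ge c_{i,r}$.* By (∗), $b=b_{i,r}$ satisfies $C_b-\psi_b\ge r$. Moreover, $i$ is the unique element of highest score that replaces $b$. So again each winner arises at most once.
- *It is exposed, and $s_i<c_{i,r}$.* Then $c_{i,r}\le\psi_{b(i)}+2r$, so $\psi_i-c_{i,r}\ge g_i/2$.

Therefore
$$\psi(B^*)-\psi(B)\le4\lambda k+16\sum_i(C_i-\psi_i)^+\mathbf 1\{s_i\ge C_i\}+2\sum_r\sum_i(\psi_i-c_{i,r})^+\mathbf 1\{s_i<c_{i,r}\}.$$
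There are $O(L)$ scales. Taking expectations and applying (4) and (5) finishes the proof. ∎

### 3.2 Ingredient 2: Optimism Lemma

Fix one buyer. Suppose that we are given $\gamma,\rho\ge0$ and estimates $\hat R(t,p)\in[0,1]$ for all $t<p$ in $\Gamma$. Let $\mathcal Q$ be the polytope of nonincreasing functions $\hat q:\Gamma\to[0,1]$ such that
$$|\hat q(p)-\hat R(t,p)\,\hat q(t)|\le\gamma\,\hat q(t)+\rho\qquad\text{for all }t<p.\tag{6}$$

This polytope contains $0$. It is also closed under pointwise maximum. Indeed, each side of (6) either holds trivially or bounds one coordinate by a nondecreasing function of the other. So $\mathcal Q$ has a greatest element $\bar q$, which is the solution of a linear program.

The *optimistic table* maps $c$ to the largest maximizer $p(c)$ of $(p-c)\bar q(p)$ over $p\in\Gamma$. Since $\bar q$ is nonincreasing, $p(c)$ is nondecreasing. Also $p(c)\ge c$. Up to rounding, the table auction is then Myerson's auction for the priors $\bar q_i$.

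**Lemma 3.3 (Optimism Lemma).** *If the true $q$ lies in $\mathcal Q$, then for all $c\in\Gamma$,*
$$h(c+2\gamma)\le(p(c)-c+2\gamma)\,q(p(c))+2\rho+\lambda.$$

*Proof.* Let $t<p$ and $q(t)>0$. Apply (6) to $q$, and to $\bar q$ scaled by $q(t)/\bar q(t)$. Since $q(t)\le\bar q(t)$,
$$\Big|q(p)-\frac{\bar q(p)}{\bar q(t)}\,q(t)\Big|\le2\gamma q(t)+2\rho.\tag{7}$$
Write $\hat p=p(c)$, and consider any grid price $p>c$ with $q(p)>0$. We have $(p-c)\bar q(p)\le(\hat p-c)\bar q(\hat p)$.

- If $p>\hat p$, then (7) for the pair $(\hat p,p)$ gives $(p-c)q(p)\le(\hat p-c+2\gamma)q(\hat p)+2\rho$.
- If $p<\hat p$, then (7) for the pair $(p,\hat p)$ gives $(\hat p-c)q(\hat p)\ge(p-c-2\gamma)q(p)-2\rho$.

In both cases, and when $p=\hat p$, we get $(p-c-2\gamma)q(p)\le(\hat p-c+2\gamma)q(\hat p)+2\rho$. Restricting prices to the grid costs $\lambda$. ∎

### 3.3 Ingredient 3: Ratio Lemma

We first split the error of each source into a relative part and an absolute part.

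**Lemma 3.4.** *There are vectors $\gamma,\rho\ge0$ with $\|\gamma\|+\sum_i\rho_i\le2\Phi$ such that $\theta\delta_i(\theta)\le\gamma_i\theta+\rho_i$ for all $i$ and all $\theta\in[0,1]$.*

*Proof.* For $g\in[0,1]$ let $\rho_i(g)=\sup_\theta(\theta\delta_i(\theta)-g\theta)$, a convex continuous function.

Given $\theta\in\mathcal P$, put $\omega_i=\sup_{\theta'\le\theta_i}\theta'\delta_i(\theta')$. Let $g_i=\omega_i/\theta_i$, or $g_i=1$ if $\theta_i=0$. For $\theta'>\theta_i$ we have $\delta_i(\theta')\le g_i$. Hence $\rho_i(g_i)\le\omega_i$. Also $\sum_i\omega_i\le\Phi$, because $\mathcal P$ is downward closed. Thus
$$\max_{\theta\in\mathcal P}\min_{g\in[0,1]^n}\sum_i\big(g_i\theta_i+\rho_i(g_i)\big)\le2\Phi.$$
Exchange the maximum and the minimum by the minimax theorem [19], and let $\gamma$ be the minimizer. ∎

**Lemma 3.5 (Ratio Lemma).** *Suppose that an ordinal source satisfies $\theta\delta(\theta)\le\gamma\theta+\rho$ for all $\theta$, where $\gamma,\rho\ge0$. From $O(L)$ copies of its data we can compute estimates such that, with probability at least $1-\lambda/n$,*
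$$|q(p)-\hat R(t,p)\,q(t)|\le4\gamma q(t)+4\rho+2\lambda\qquad\text{for all }t<p\text{ in }\Gamma.$$

*Proof.* Fix $t<p$. Relabel the values in $[0,t)$, $[t,p)$, and $[p,1]$ as $0$, $\frac12$, and $1$. This produces data from a ternary world with $y=q(t)$ and $x=q(p)$.

**Tests.** Fix $r\in\Gamma$ and a power of two $\theta\in[\lambda,1]$. Among ternary worlds with $y\ge\theta$, call those with $R\le r$ *low*, and those with $R\ge r+\delta(\theta)+\lambda$ *high*. If there is no high world, the test answers "low".

Otherwise, every mixture of low data laws is at TV distance more than $\frac12$ from every mixture of high data laws. The data has finitely many outcomes. By the minimax theorem, some $[0,1]$-valued statistic has a mean that is larger by at least $\frac12$ in every high world than in every low world. Averaging it over $m$ copies gives a test with error at most $e^{-m/8}$, by Hoeffding's inequality.

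There are $\lambda^{-O(1)}$ choices of $(t,p,r,\theta)$. So $m=O(L)$ makes all tests correct with the required probability.

**Estimates.** Let $r_\theta$ be the least $r$ whose test at scale $\theta$ answers "low". If $y\ge\theta$, then $R$ lies in
$$I_\theta=\{R'\in[0,1]:|R'-r_\theta|\le\delta(\theta)+\lambda\}.$$
Intersect $I_\lambda,I_{2\lambda},I_{4\lambda},\dots$ for as long as the intersection stays nonempty, and let $\hat R$ be any point in it.

If $y<\lambda$, then $|x-\hat Ry|\le\lambda$. Otherwise let $\theta$ be the largest power of two that is at most $y$. All intervals up to $I_\theta$ contain $R$, so $\hat R\in I_\theta$. Hence
$$|x-\hat Ry|\le2y(\delta(\theta)+\lambda)\le4\theta\delta(\theta)+2\lambda\le4\gamma y+4\rho+2\lambda.\qquad∎$$

### 3.4 Proof of Theorem 3.1, Part 1

**Algorithm 1: Optimistic Myerson Auction.**

1. Take $\gamma$ and $\rho$ from Lemma 3.4.
2. For each buyer $i$, estimate the ratios by Lemma 3.5.
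3. Let $\bar q_i$ be the greatest solution of (6) with parameters $4\gamma_i$ and $4\rho_i+2\lambda$.
4. Output the table auction for the optimistic tables.

With probability at least $1-\lambda$, all true priors satisfy their constraints. Lemma 3.3 then gives (1) with parameters $8\gamma_i$ and $8\rho_i+5\lambda$. By Lemma 3.2, the regret is $O(L)(\Phi+n\lambda)=O(\epsilon L)$. The failure event adds at most $\lambda k\le\epsilon$. ∎

## 4 Ordinal Sources: Lower Bound

The next lemma holds for arbitrary sources. It shows that independent pricing dilemmas add up in every auction.

**Lemma 4.1.** *For each buyer $i$, fix $0<u_i<u_i'\le1$ and a finitely supported distribution $\pi_i$ on worlds whose priors are supported on $\{0,u_i,u_i'\}$. In such a world let $g=u_iq(u_i)-u_i'q(u_i')$. Define*
$$\kappa_i=\inf_z\ \mathbf E_{w\sim\pi_i}\big[g^+-g\,\mathbf E_wz\big],$$
*where $z$ ranges over $[0,1]$-valued functions of buyer $i$'s data. Draw the worlds independently, and let $A$ be the set of buyers with positive values. Then*
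$$\mathrm{Reg}\ge\sum_i\kappa_i\Pr[i\notin\mathrm{span}(A-i)].$$

*Proof.* Fix the worlds, an auction, and the values of the buyers other than $i$. Drop the index, and write $y=q(u)$ and $x=q(u')$. Let $z$ and $z'$ be the buyer's winning probabilities at values $u$ and $u'$.

By individual rationality and truthfulness, the payments at values $0$, $u$, and $u'$ are at most $0$, $uz$, and $u'z'-(u'-u)z$. So the expected payment is at most $xu'z'+gz$.

By (M2), $\varphi$ equals $u'$ at value $u'$, equals $g^+/(y-x)$ at value $u$, and is $0$ otherwise. Hence the expected payment is at most $\mathbf E[\varphi\mathbf 1\{i\text{ wins}\}]-(-g)^+z$.

Let $F_i$ be the indicator of $i\notin\mathrm{span}(A-i)$. The winners in $A$, together with all $i\in A$ that have $F_i=1$, form an independent set. By (M1), the optimal revenue exceeds the expected total $\varphi$ of the winners by at least $\sum_i\mathbf E[F_ig_i^+(1-z_i)]$.

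Adding the two losses, the regret is at least $\sum_i\mathbf E[F_i(g_i^+-g_iz_i)]$. Now average over the worlds and the data. Condition on the learner's coins and on the worlds, data, and values of the buyers other than $i$. Then $F_i$ is fixed and $z_i$ is a function of buyer $i$'s data, which proves the lemma. ∎

*Proof of Theorem 3.1, Part 2.* Fix $\theta\in\mathcal P$. For a buyer $i$ with $\theta_i>0$ and a number $0<\Delta<\delta_i(\theta_i)$, take $r,\pi^0,\pi^1$ from the definition of the resolution. Relabel the value $\frac12$ as $u_i=r+\Delta/2$, and let $u_i'=1$. Then $g=y(u_i-R)$. This is at least $y\Delta/2$ under $\pi^0$ and at most $-y\Delta/2$ under $\pi^1$.

Give each world $w$ the probability
$$\pi_i(w)=\frac{\theta_i}{4y(w)}\big(\pi^0(w)+\pi^1(w)\big).$$
These sum to at most $\frac12$. Put the remaining probability on a world where the value is always $0$. Then
$$\Pr[i\in A]=\frac{\theta_i}2,\qquad\kappa_i\ge\frac{\theta_i\Delta}8(1-\mathrm{TV})\ge\frac{\theta_i\Delta}{16}.$$
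Buyers for whom we do not use this construction always have value $0$.

**Identical items.** Use the construction for every buyer with $\theta_i\delta_i(\theta_i)>0$. By Markov's inequality, $\Pr[|A|\ge k]\le\frac12$. Letting each $\Delta$ tend to $\delta_i(\theta_i)$, Lemma 4.1 gives $\mathrm{Reg}\ge\Phi/32$.

**General matroids.** Let $\Phi'=\sum_i\theta_i\delta_i(\theta_i)>0$. Buyers with $\delta_i(\theta_i)\le\Phi'/(2k)$ contribute at most $\Phi'/2$. The others fall into at most $\log_2(4k/\Phi')$ dyadic classes of the form $\delta_i(\theta_i)\in(\Delta,2\Delta]$.

Use the construction only for the class $S$ with the largest contribution. Since $\theta\in\mathcal P$,
$$\sum_{i\in S}\theta_i\Pr[i\in\mathrm{span}(A-i)]\le\mathbf E\,\theta(\mathrm{span}(A))\le\mathbf E|A|=\theta(S)/2.$$
Lemma 4.1 gives $\mathrm{Reg}\ge\Delta\theta(S)/32\ge\Phi'/(128\log_2(4k/\Phi'))$. Let $\Phi'$ tend to $\Phi$. ∎

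## 5 Evaluating the Resolution

Write $\delta^{(m)}$ for the resolution of $m$ copies of a source. In each case below we find a function $\delta'$ with $\delta'=O(\delta)$ and $\delta^{(m)}=O(\delta')$ for a small $m$. Theorem 3.1 then holds with $\delta'$ in place of $\delta$, with other constants and $m$ times as many copies.

### 5.1 Quantile Sets and Subpopulations with Known Shares

Consider two kinds of ordinal sources, each with $N$ independent records.

- **Quantile sources.** Record $j$ is the value at a random quantile in $(0,1]$ with a known cdf $G_j$. This covers arbitrary quantile sets, the intervals of [14], the queries of [4], and order statistics of separate auctions.
- **Known shares.** The population consists of finitely many groups with known shares and arbitrary value distributions. Record $j$ comes from a known mixture of the groups. The group may be hidden or revealed.

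Let $\delta^\circ(\theta)$ be the supremum of $|R-R'|$ over pairs of ternary worlds with $y,y'\ge\theta$ in which the $H^2$ distances between corresponding records sum to at most $\frac14$. For a quantile source this is a four-variable problem, since record $j$ has law $(1-G_j(y),\,G_j(y)-G_j(x),\,G_j(x))$.

**Lemma 5.1.** *We have $\delta^{(m)}\le\delta^\circ\le\delta$, where $m=O(\log2N)$ for quantile sources and $m=8$ for known shares.*

*Proof.* The second inequality follows from $\mathrm{TV}\le\sqrt D$. For the first, fix $r$ and $\Delta>\delta^\circ(\theta)$. Consider the ternary worlds with $y\ge\theta$ and $R\le r$, and those with $y\ge\theta$ and $R\ge r+\Delta$. Every pair across these two families has total $H^2$ above $\frac14$. We must show that mixtures from the two families are at TV distance above $\frac12$, given $m$ copies.

**Quantile sources.** Every pair across the families is at TV distance at least $1-e^{-1/8}>0.1$. Let $G=\sum_jG_j$. Coupling the quantiles bounds the distance between any two ternary data laws by $|G(x)-G(x')|+|G(y)-G(y')|$. So $O(N^2)$ candidates approximate all of them within $0.01$.

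From $O(\log2N)$ copies, the minimum distance estimate is within $0.05$ of the truth with probability $0.9$. It then identifies the family. So the mixtures are at distance at least $0.8$.

**Known shares.** A ternary world is a list of three-point laws, one per group. The quantities $x$ and $y$ and the law of each record are affine in this list. So both families are compact and convex. We have
$$H^2(P,P')=\sup_g\big[(1-\mathbf E_Pe^{g})+(1-\mathbf E_{P'}e^{-g})\big],$$
and the bracket is concave in the function $g$ and affine in $(P,P')$.

By the minimax theorem, there are functions $g_j$, one per record, whose brackets sum to more than $\frac14$ for every pair $(w,w')$ across the families. Let $Z$ be the sum of the $g_j$ over the records in eight copies. By $t\le e^{t-1}$,
$$\mathbf E_we^Z\cdot\mathbf E_{w'}e^{-Z}\le e^{-2}.$$
This inequality passes to mixtures. By Cauchy–Schwarz, their affinity $\sum\sqrt{PP'}$ is at most $e^{-1}$. So their TV distance is at least $1-e^{-1}>\frac12$. ∎

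**Example.** Suppose that the seller sees $N$ prices of second-price auctions between two independent copies of a buyer. Then $G_j(x)=x^2$.

A total $H^2$ of at most $\frac14$ forces $|x-x'|$ and $|y-y'|$ to be at most $1/(2\sqrt N)$. Conversely, the pair with $y=y'=\theta$, $x=0$, and $x'=\min\{\theta,(8N)^{-1/2}\}$ is admissible. So $\delta^\circ(\theta)=\Theta(\min\{1,1/(\theta\sqrt N)\})$. Selling one item with loss $\epsilon$ therefore takes $\tilde\Theta(n^2\epsilon^{-2})$ such prices per buyer.

### 5.2 Subpopulations with Unknown Shares

Let a world be any joint distribution of a group $z$, from a finite set, and a value. There are $S$ datasets. Dataset $s$ has $N_s\ge1$ independent records $(z,v)$ conditioned on $z\in A_s$. It is empty if this event has probability zero. Let
$$N^*=\min_{z,z'}\sum_{s:\,z,z'\in A_s}N_s.$$

#### The Walk

We describe the chain of [10, 16] in continuous time. Let $D$ be a distribution on a finite set of *types*, and let dataset $s$ be conditioned on a set $A_s$ of types. Let $N(a,b)$ be the sum of $N_s$ over the sets that contain both $a$ and $b$.

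Give dataset $s$ a Poisson clock of rate $N_s$. When it rings and the current type lies in $A_s$, move to the next unused record of that dataset, if it is nonempty. The rate from $a$ to a type $b$ with $D(b)>0$ is
$$D(b)\sum_{s:\,a,b\in A_s}\frac{N_s}{D(A_s)}\ \ge\ D(b)\,N(a,b).\tag{8}$$
The sum is symmetric in $a$ and $b$, so the walk is reversible for $D$. We can confine the walk to a subset of types by ignoring records outside it.

We run the walk for one unit of time from an arbitrary type. With $m=O(\log2S)$ copies, the probability of exhausting some dataset is at most $\sum_s(e/m)^{mN_s}\le0.01$.

**Lemma 5.2.** *For some $m=O(\log2S)$,*
$$\delta(\theta)\ge\tfrac16\min\{1,(2N^*\theta)^{-1/2}\},\qquad\delta^{(m)}(\theta)\le\min\{1,72(N^*\theta)^{-1/2}\}.$$

*Proof.* For the lower bound, let $z,z'$ attain $N^*$, and let $\eta=\min\{1,(2N^*\theta)^{-1/2}\}$. The first world puts masses $1-\theta$, $\theta/2$, and $\theta/2$ on $(z,0)$, $(z,\frac12)$, and $(z',1)$. The second multiplies the last mass by $1+\eta$ and renormalizes.

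Both worlds have $y\ge\theta$, and their ratios differ by at least $\eta/6$. A dataset that misses $z$ or $z'$ has the same law in both. Every other record has $\chi^2$ divergence at most $\eta^2\theta/2$. So the total $H^2$ is at most $\frac14$.

For the upper bound, we may assume $N^*\theta\ge400$. Run the walk on pairs of a group and a ternary value. By (8), its generator is the sum of a reversible generator and one that redraws the type from $D$ at rate $N^*$. Except with probability $e^{-N^*/2}$, a redraw occurs by time $\frac12$, and the walk is stationary afterwards.

The time averages $\hat x,\hat y$ over $[\frac12,1]$ then have variance at most $4y/N^*$. By Chebyshev's inequality, both are within $9\sqrt{y/N^*}<y/2$ of $x$ and $y$, with overall probability above $0.85$. In that case $|\hat x/\hat y-R|\le36(N^*\theta)^{-1/2}$. This estimate separates any two families whose ratios are more than twice as far apart. ∎

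For every matroid, the loss is thus
$$\max_{\theta\in\mathcal P}\sum_i\min\Big\{\theta_i,\sqrt{\theta_i/N_i^*}\Big\},$$
up to the logarithmic factors above. For one item, this equals $\min\{1,(\sum_i1/N_i^*)^{1/2}\}$, by Cauchy–Schwarz and the choice $\theta_i\propto1/N_i^*$. A single group gives i.i.d. samples, and recovers the $\tilde\Theta(nk\epsilon^{-2})$ bound of [12] for $k$ items.

## 6 Conditioning on Values

We now drop the ordinal assumption. Each buyer has a finite set of types with known values, including a type of value $0$. A world is any distribution on the types. The buyer has at most $S$ datasets, each conditioned on an *arbitrary* set of types, and each record reveals a type.

With $N(a,b)$ as above, define the buyer's *coverage radius* by
$$\epsilon_i=\max\ \min\Big\{u,\ u'-u,\ \sqrt{u(u'-u)/N(a,b)}\Big\}.$$
The maximum is over types $a,b$ with values $0<u<u'$. It is $0$ if there is no such pair.

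**Theorem 6.1.** *For any matroid, $\mathrm{Reg}\ge\max_i\epsilon_i/20$. For any positive $\epsilon\ge\sum_i\epsilon_i$, we have $\mathrm{Reg}^{(m)}=O(\epsilon L^3)$ for some $m=O(L\log2S)$.*

Some ratios can no longer be estimated, because types with nearby values may never appear together. We therefore compare only well-separated sets of types.

**Lemma 6.2.** *Let a low set and a high set of types be disjoint, with masses $\ell$ and $x$. Suppose that every pair across them has $N(a,b)\ge K$, where $1\le K\le\lambda^{-2}$. From $O(L\log2S)$ copies we can compute $\hat\tau\in[0,1]$ such that, with probability $1-\lambda^5$,*
$$\big|\sqrt{\ell(1-\hat\tau)}-\sqrt{x\hat\tau}\big|\le C\sqrt{L/K},\tag{9}$$
*where $C$ is an absolute constant.*

*Proof.* Let $J=K(\ell+x)$. The claim is trivial if $J<100$, so assume otherwise. By symmetry, assume $\tau=\ell/(\ell+x)\le\frac12$.

Confine the walk to the two sets, and let $\mu$ be $D$ conditioned on their union. Let $\hat\tau$ be the fraction of $[\frac12,1]$ spent in the low set. By (8), the generator is $Q_0+Q_1$. Here $Q_0$ jumps to each type $b$ on the other side at rate $KD(b)$, and both parts are $\mu$-reversible.

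**Case $J\tau\le8\ln J$.** In the low set, $Q_0$ jumps at rate $Kx\ge J/2$. So the expected time spent there before the first such jump is at most $2/J$. From that jump on, the law of the walk is at most $2\mu$. Hence $\mathbf E\hat\tau\le4/J+2\tau$. With probability $0.9$, both $\tau$ and $\hat\tau$ are $O(L/J)$.

**Case $J\tau>8\ln J$.** The generator $Q_0$ has spectral gap at least $J\tau$. It jumps by time $\frac14$ except with probability $J^{-2}$, and the law is then at most $\mu/\tau\le J\mu$. So the law at time $\frac12$ is within $0.01$ of $\mu$.

The centered indicator $f$ of the low set satisfies $Q_0f=-Jf$. Hence the stationary variance of $\hat\tau$ is at most $4\tau/J$. With probability $0.9$, we have $|\hat\tau-\tau|=O(\sqrt{\tau/J})$.

In both cases $|\sqrt{\hat\tau}-\sqrt\tau|=O(\sqrt{L/J})$. Since $\tau\le\frac12$, the same bound holds for $|\sqrt{1-\hat\tau}-\sqrt{1-\tau}|$. Together these give (9). The values $\hat\tau$ that satisfy (9) form an interval, so the median of $O(L)$ runs achieves the stated confidence. ∎

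*Proof of Theorem 6.1.*

**Lower bound.** Let $a,b$ attain $\epsilon_i>0$, and give all other buyers value $0$. Take two equally likely worlds supported on $\{a,b\}$, in which $b$ has mass $u/u'\pm\epsilon_i/(5u')$.

Only datasets containing both types distinguish these worlds. Each of their records has $\chi^2$ divergence at most $\epsilon_i^2/(5u(u'-u))$, so the total $H^2$ is at most $\frac15$. In Lemma 4.1 we have $|g|=\epsilon_i/5$, and hence $\kappa_i\ge\epsilon_i/20$.

**The tables.** Fix a buyer, and let $e$ be the least multiple of $\lambda$ that exceeds $\epsilon_i$. Consider grid points with $e\le p_1<p_2\le p-e$. Apply Lemma 6.2 to the types with values in $[p_1,p_2)$ and in $[p,1]$. By the definition of $\epsilon_i$, we may take $K=p_1(p-p_2)/e^2$.

Let $\mathcal Q$ be the set of nonincreasing $\hat q:\Gamma\to[0,1]$ that satisfy all these inequalities (9), with $\ell=\hat q(p_1)-\hat q(p_2)$ and $x=\hat q(p)$. Except with probability $O(\lambda)$, the true $q$ of every buyer lies in its set. Assume this from now on.

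Let $\bar q$ be the pointwise maximum over the compact set $\mathcal Q$. For a cost $c$, put $c'=c+e$.

- If $c'>1$, set $p(c)=1$.
- Otherwise set $p(c)=\hat p-e$, where $\hat p\ge c'$ is the largest maximizer of $(p-c')\bar q(p)$ over $\Gamma$.

This table is nondecreasing. We will prove (1) with $\gamma_i=0$ and $\rho_i=O(L^2e)$. Lemma 3.2 then gives the theorem.

The case $c'>1$ is immediate, since then $h(c)\le e$. Otherwise let $p^*$ maximize $(p-c')q(p)$ over $\Gamma$, with value $\eta$. As $h(c)\le\eta+e+\lambda$, it suffices to show
$$\eta\le(\hat p-c')\,q(\hat p-e)+O(L^2e).\tag{10}$$
We may assume $\eta>0$ and $p^*\ne\hat p$.

**Comparing two priors.** Choose $\hat q\in\mathcal Q$ with $\hat q(\hat p)=\bar q(\hat p)$, and let $\hat\eta=(\hat p-c')\hat q(\hat p)$. Both $q(t)$ and $\hat q(t)$ are at most $\hat\eta/(t-c')$ at every grid price $t>c'$. In particular, $\hat p$ is optimal for $\hat q$ at cost $c'$.

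Let $t<p$ be the two prices $p^*$ and $\hat p$ in order. Write
$$\alpha=t-c',\quad\beta=p-c',\quad p'=\max\{t,p-e\},\quad\ell=q(t)-q(p'),\quad x=q(p).$$
Define $\hat\ell$ and $\hat x$ in the same way from $\hat q$. We claim that for some $E=O(L^2e)$,
$$|\ell\hat x-\hat\ell x|\le E\,\hat\eta/(\alpha\beta).\tag{11}$$

Split $[t,p')$ into $O(L)$ shells $[p_1,p_2)$, with $p_2=p-d$ and $p_1=\max\{t,p-2d\}$ for $d=e,2e,4e,\dots$. Fix a shell with masses $\ell_1$ and $\hat\ell_1$. Let
$$s=\max\{\ell_1+x,\ \hat\ell_1+\hat x\}\le\min\{1,\hat\eta/\alpha\},\qquad\xi^2=C^2Le^2/(p_1d).$$
By (9), the vectors $(\sqrt{\ell_1},\sqrt x)$ and $(\sqrt{\hat\ell_1},\sqrt{\hat x})$ lie within $\xi$ of a common line through the origin. So their determinant is at most $2\xi\sqrt s$ in absolute value. It follows that
$$|\ell_1\hat x-\hat\ell_1x|\le4\xi\sqrt{s\min\{\ell_1\hat x,\hat\ell_1x\}}+4\xi^2s.$$

The price $p$ is optimal for one of the two priors. For that prior, comparing $p$ with $p_1$ shows that the shell has at most $2d/\alpha$ times the mass of $[p,1]$. Hence
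$$\min\{\ell_1\hat x,\hat\ell_1x\}\le2d\,x\hat x/\alpha\le2d\,\hat\eta^2/(\alpha\beta^2).$$
Using $s\le1$ and $p_1\ge\alpha$, the first term is $O(\sqrt Le)\,\hat\eta/(\alpha\beta)$. Using $s\le\hat\eta/\alpha$ and $\beta\le p_1+2d\le3p_1d/e$, the second is $O(Le)\,\hat\eta/(\alpha\beta)$. Summing over the shells proves (11).

**Case $p=\hat p$.** Here $\hat x=\hat\eta/\beta$ and $\alpha(\hat\ell+\hat x)\le\beta\hat x$. So (11) gives $\alpha\ell\le(\beta-\alpha)x+E$. Therefore
$$\eta=\alpha\ell+\alpha q(p')\le\beta\,q(\hat p-e)+E.$$

**Case $p=p^*$.** Here $x=\eta/\beta$ and $\hat x\le\hat\eta/\beta$. So (11) gives $\alpha\ell\ge\eta\,\alpha\hat\ell/\hat\eta-E$.

Let $\beta'=p'-c'\ge\alpha$. Since $t=\hat p$, we have $\alpha\hat\ell=\hat\eta-\alpha\hat q(p')\ge\hat\eta(1-\alpha/\beta')$. Therefore
$$\alpha\,q(\hat p)\ge\alpha(\ell+x)\ge\eta\Big(1-\frac\alpha{\beta'}+\frac\alpha\beta\Big)-E=\eta-\frac{x\alpha(\beta-\beta')}{\beta'}-E\ge\eta-e-E.$$

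Both cases give (10). ∎

## References

1. D. Aldous and J. Fill. *Reversible Markov Chains and Random Walks on Graphs*. Monograph, 2002.
2. R. Brualdi. Comments on bases in dependence structures. *Bulletin of the Australian Mathematical Society*, 1969.
3. J. Bulow and J. Roberts. The simple economics of optimal auctions. *Journal of Political Economy*, 1989.
4. J. Chen, B. Li, Y. Li, and P. Lu. Bayesian auctions with efficient queries. arXiv:1804.07451.
5. Z. Chen, Z. Huang, D. Majdi, and Z. Yan. Strong revenue (non-)monotonicity of single-parameter auctions. arXiv:2205.08062.
6. R. Cole and T. Roughgarden. The sample complexity of revenue maximization. STOC 2014.
7. N. Devanur, Z. Huang, and C.-A. Psomas. The sample complexity of auctions with side information. STOC 2016.
8. L. Devroye and G. Lugosi. *Combinatorial Methods in Density Estimation*, Chapter 6. Springer, 2001.
9. D. Donoho and R. Liu. Geometrizing rates of convergence, II. *Annals of Statistics*, 1991.
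10. D. Fotakis, A. Kalavasis, and C. Tzamos. Perfect sampling from pairwise comparisons. arXiv:2211.12868.
11. A. Goldenshluger and A. Nemirovski. On spatially adaptive estimation of nonparametric regression. *Mathematical Methods of Statistics*, 1997.
12. C. Guo, Z. Huang, and X. Zhang. Settling the sample complexity of single-parameter revenue maximization. STOC 2019.
13. W. Guo, M. Jordan, and M. Zampetakis. Robust learning of optimal auctions. arXiv:2107.06259.
14. Y. Hu, Z. Huang, Y. Shen, and X. Wang. Targeting makes sample efficiency in auction design. EC 2021.
15. A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. *Annals of Statistics*, 2009.
16. J. Kleinberg, A. Saberi, X. Tan, and G. Velegkas. Learning distributions from multiple data providers. arXiv:2607.24732.
17. L. Marla, Y. Xu, and B. Zhou. Offline learning of reserve prices from censored bids. arXiv:2611.06067.
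18. R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
19. M. Sion. On general minimax theorems. *Pacific Journal of Mathematics*, 1958.
20. Y. Vardi. Empirical distributions in selection bias models. *Annals of Statistics*, 1985.
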